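\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Di}{\mathbb D}
\newcommand{\Co}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\fA}{\mathfrak A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\operatorname{id}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title[Gromov's Oka Principle on the Maximal Ideal Space of $H^\infty$]{Gromov's Oka Principle on the Maximal Ideal Space of $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the parametric Oka principle with approximation and interpolation on the maximal ideal spaces of $H^\infty$ and of its subalgebras $\Co+I$. It holds for sections of holomorphic submersions with Banach fibres that have dominating sprays locally over the base. In particular, it holds for every holomorphic fibre bundle whose fibre is an Oka manifold or an elliptic Banach manifold, whatever the structure group. This extends Brudnyi's theorems for Banach homogeneous spaces. As an application we obtain a stabilization theorem for operator-valued $H^\infty$ functions.
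\end{abstract}
\maketitle

\section{Introduction}

Write $H^\infty$ for the algebra of bounded holomorphic functions on the unit disk $\Di$, and $M(H^\infty)$ for its maximal ideal space. By the corona theorem, $M(H^\infty)$ is a compactification of $\Di$. A continuous map on an open subset of it is called holomorphic if it is so on the part lying in $\Di$. This paper concerns the \emph{Oka principle} for such maps.

On Stein spaces this principle was proved by Grauert and Ramspott for Lie groups and homogeneous spaces. Gromov \cite{Gr} replaced the group action by a \emph{dominating spray}, required only locally over the base; see also \cite{FP}. Forstneri\v c extended the principle to bundles with Oka fibres \cite{F}, and Kusakabe \cite{K1}, \cite{K2} showed that sprays along individual maps suffice. The final form of the principle is parametric and includes approximation and interpolation.

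On $M(H^\infty)$, Brudnyi \cite{Br2} proved analogs of the theorems of Grauert and Ramspott, building on the linear theory of \cite{Br1}. His main results compare the path components of spaces of holomorphic and continuous maps into Banach homogeneous spaces, and the isomorphism classes of holomorphic and topological principal bundles. In \cite{Br3} he obtained theorems on path components, approximation and interpolation for Oka manifolds that are submanifolds of $\Co^n$. These use the reduction to finitely generated subalgebras of Novodvorski, Taylor and Raeburn (see \cite{R}).

We prove the full theorem of Gromov and Forstneri\v c on $M(H^\infty)$, with Banach fibres allowed. The fibres need not be homogeneous, the submersion need not be locally trivial, and the parameters range over an arbitrary compact pair. Reduction to finitely generated subalgebras is not available in this generality. For Banach fibres it leads to the approximation property of $H^\infty$, and even for finite-dimensional fibres the transition maps may involve infinitely many functions. We therefore work on $M(H^\infty)$ itself. A continuous section is first made holomorphic at the cost of finitely many extra real variables. These are then removed one at a time by a nonlinear Cartan lemma.

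The extra variables are a form of Gromov's holomorphic complexes, the gluing of sprays and the induction over convex caps follow Forstneri\v c, and our hypothesis is modelled on Kusakabe's. The $\bar\partial$ construction is Brudnyi's, and Proposition~\ref{stein} adapts Demailly's proof \cite{D} of Siu's theorem \cite{Si}.

Section 2 states the Oka principle (Theorem~\ref{main}) and describes submersions to which it applies (Theorem~\ref{crit}). Section 3 gives applications to maps into manifolds and to operator-valued functions, and discusses the hypothesis. Section 4 collects auxiliary results, and Sections 5--7 contain the proofs.

\section{Oka Principle for Sections of Submersions}

\subsection{Holomorphic submersions}
Let $I\subset H^\infty$ be a nonzero closed ideal and $Z\subset M(H^\infty)$ its common zero set. Throughout,
\[
X:=M(\Co+I).
\]
This is $M(H^\infty)$ with $Z$ collapsed to a point \cite[Prop.~2.1]{Br2}; for $Z=\emptyset$ it is $M(H^\infty)$. Let $q:M(H^\infty)\to X$ be the quotient map.

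All Banach spaces are complex, and $V(\rho)$ is the open ball of radius $\rho$ about $0$ in $V$. The letter $P$ denotes a compact Hausdorff space of parameters, $P_0$ a closed subset of it, and $\xi=(p,x)$ a point of $P\times X$. ``Near $L$'' means on an open neighbourhood of $L$, and ``over $P_0$'' means for $p\in P_0$.

A map from an open set $U\subset P\times X$ to $V$ is \emph{holomorphic} if it is continuous and, for each $p$, holomorphic in $x\in\Di\setminus Z$. Such maps form the space $\cO(U,V)$, and we put $\cA:=\cO(P\times X,\Co)$. The algebra $\cO(X)$ consists of the $H^\infty$ functions constant on $Z$, and its maximal ideal space is $X$. A map $H$ from an open subset of $P\times X\times V$ to $V'$ is holomorphic if each point has a neighbourhood $U\times B$, with $B$ a ball, such that $\xi\mapsto H(\xi,\cdot)$ belongs to $\cO(U,H^\infty(B,V'))$. This class is closed under composition and obeys the inverse function theorem in the last variable.

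A \emph{holomorphic submersion} $\pi:E\to X$ is a Hausdorff space over $X$ with an atlas of fibre-preserving charts onto sets $O\times B$ and with holomorphic transition maps. Here $O\subset X$ is open and $B$ is a ball in a Banach space. A \emph{section} on $U\subset P\times X$ is a continuous map $f:U\to E$ with $\pi f(p,x)=x$. Its \emph{graph} is the set of points $(p,f(p,x))\in P\times E$, and closeness of sections refers to neighbourhoods of graphs.

A \emph{hull} in $X$ is the common zero set of a subset of $\cO(X)$. A compact set $K\subset X$ is \emph{holomorphically convex} if for each $x\notin K$ some $h\in\cO(X)$ satisfies $|h|<1$ on $K$ and $|h(x)|>1$. We call a compact set $L\subset P\times X$ \emph{convex} if all its slices $\{x:(p,x)\in L\}$ are holomorphically convex.

\begin{Def}
Let $f$ be a holomorphic section near $L$. A \emph{spray along $f$} is a holomorphic map $s:U\times V(\rho)\to E$, where $U$ is a neighbourhood of $L$, such that $\pi s(\xi,v)=x$ and $s(\xi,0)=f(\xi)$. It is \emph{entire} if $\rho=\infty$. It is \emph{dominating} if for each $\xi\in L$ the operator $D_vs(\xi,0)$ from $V$ to the tangent space of the fibre has a bounded right inverse.

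The submersion $E$ is \emph{relatively elliptic} over an open set $O\subset X$ if, for all $P$ and all convex $L\subset P\times O$, there is an entire dominating spray along every holomorphic section near $L$. It is \emph{locally relatively elliptic} if such sets $O$ cover $X$.
\end{Def}

\subsection{The Oka principle}

\begin{Th}\label{main}
Let $E\to X$ be a locally relatively elliptic holomorphic submersion, $K\subset X$ a holomorphically convex compact set and $Z'\subset X$ a hull. Let $f:P\times X\to E$ be a continuous section that is holomorphic over $P_0$ and near $P\times(K\cup Z')$. Let $\mathcal N$ be an open neighbourhood of the graph of $f|_{P\times K}$. Then there is a homotopy of sections $f_t:P\times X\to E$, $0\le t\le1$, with $f_0=f$, such that
\begin{enumerate}
\item $f_1$ is holomorphic;
\item $f_t=f$ on $(P_0\times X)\cup(P\times Z')$;
\item all $f_t$ are holomorphic on a fixed neighbourhood of $P\times(K\cup Z')$;
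\item the graphs of all $f_t|_{P\times K}$ lie in $\mathcal N$.
\end{enumerate}
\end{Th}

Following Gromov, call $E$ \emph{elliptic} over $O$ if there are a holomorphic Banach vector bundle $W$ on $E|_O$ and a holomorphic map $\sigma:W\to E|_O$ over $O$ such that $\sigma(0_e)=e$ and the differential of $\sigma|_{W_e}:W_e\to E_{\pi(e)}$ at $0_e$ has a bounded right inverse, for all $e$. Elliptic Banach manifolds are defined in the same way, with a point as the base. A Banach homogeneous space in the sense of \cite{R}, \cite{Br2} is elliptic, with $\sigma(y,v)=\exp(v)\cdot y$. For Oka manifolds and Oka maps, which are always finite-dimensional here, see \cite{F}.

\begin{Th}\label{crit}
The submersion $E$ is relatively elliptic over $O$ in each of the following cases:
\begin{enumerate}
\item[(a)] $E$ is elliptic over $O$;
\item[(b)] $E|_O$ is the pullback of an Oka map $Y\to B$ by a holomorphic map $O\to B$.
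\end{enumerate}
In particular, Theorem~\ref{main} applies to every holomorphic fibre bundle on $X$ whose fibre is an Oka manifold or an elliptic Banach manifold.
\end{Th}

\begin{Cor}\label{weak}
Let $E$, $K$ and $Z'$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item[(a)] The inclusion of the space of holomorphic sections of $E$ on $X$ into the space of continuous ones is a weak homotopy equivalence for the compact-open topologies.
\item[(b)] Let $f$ be a holomorphic section near $K\cup Z'$ whose restriction to $K\cup Z'$ extends continuously to $X$. Then $f$ is a uniform limit on $K$ of holomorphic sections on $X$ that agree with $f$ on $Z'$.
\end{enumerate}
\end{Cor}

For $E=X\times Y$ with $Y$ homogeneous, the assertion of (a) about path components is \cite[Th.~3.2]{Br2}. For the bundle of isomorphisms between two principal bundles it gives \cite[Th.~2.9]{Br2}. Part (b) combines approximation and interpolation, which are treated separately in \cite[Ths.~3.7, 3.8]{Br2}.

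\section{Applications and Examples}

\subsection{Maps into manifolds}

\begin{Cor}\label{retract}
Let $Y$ be an Oka manifold or a metrizable elliptic Banach manifold. Then $\cO(X,Y)$ is a strong deformation retract of $C(X,Y)$.
\end{Cor}

An, Du, Guo, Wang and Xie \cite{A} proved that a complex manifold $Y$ is Oka if and only if each of its points is the value of an entire map $\Co^{\dim Y}\to Y$ at a point of maximal rank. Hence, in finite dimensions, $X\times Y$ is locally relatively elliptic exactly when $Y$ is Oka. (For necessity take $L$ to be a point.) By the same paper, our results apply to bundles whose fibre is any rationally connected projective manifold.

\subsection{Stabilization of operator-valued $H^\infty$ functions}
Let $\fA$ be a unital Banach algebra. A column $U\in\fA^n$ is \emph{unimodular} if $RU=1$ for some row $R\in\fA^n$. The Bass stable rank $\operatorname{sr}\fA$ is the least $n$ such that for every unimodular $(F,G)\in\fA^n\times\fA$ some column $F+TG$, $T\in\fA^n$, is unimodular. Treil \cite{T} proved that $\operatorname{sr}H^\infty=1$. For $X=M(H^\infty)$, the algebra $\cO(X,\fA)$ consists of the holomorphic maps $\Di\to\fA$ with relatively compact image \cite[Prop.~1.3]{Br1}.

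\begin{Th}\label{stab}
Let $F\in\cO(X,\fA^n)$ and $G\in\cO(X,\fA)$. The space of $T\in\cO(X,\fA^n)$ for which $F+TG$ is unimodular over $\cO(X,\fA)$ is weakly homotopy equivalent, by inclusion, to the space of $T\in C(X,\fA^n)$ for which $F+TG$ is pointwise unimodular. In particular, one is nonempty if and only if the other is, and
\[
\operatorname{sr}\cO(X,\fA)\le\operatorname{sr}C(X,\fA).
\]
\end{Th}

For commutative Banach algebras such topological criteria go back to Corach and Su\'arez \cite{CS}. The submersion behind Theorem~\ref{stab} is in general not locally trivial.

\subsection{On the hypothesis}

\begin{Rem}
(1) Some hypothesis is needed even for homotopy classes. Let $Y=\{e^{-1}<|w|<e\}$ and $g(z)=i\log\frac{1+z}{1-z}$. Then $e^g/|e^g|$ is a continuous map $M(H^\infty)\to Y$. A holomorphic map homotopic to it would be $e^{g+k}$ with $k\in H^\infty$ and $|\re(g+k)|<1$. The Schwarz lemma would give $|g(r)|\le C+\frac2\pi\log\frac{1+r}{1-r}$ for $0<r<1$, which is false.

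(2) Approximation without parameters does not force $Y$ to be Oka. Rosay and Rudin \cite{RR} found a closed discrete set $S\subset\Co^2$ met by every nondegenerate entire map $\Co^2\to\Co^2$, so $\Co^2\setminus S$ is not Oka. Unimodular pairs are dense in $(H^\infty)^2$ \cite{S}. Thus any pair can be moved off the finitely many points of $S$ near its range, and Runge approximation for maps $M(H^\infty)\to\Co^2\setminus S$ follows from the linear case.

(3) We do not prove that the full conclusion of Theorem~\ref{main} forces relative ellipticity. Nor do we know whether the pointwise condition of \cite{A} suffices for Banach fibres.
\end{Rem}

\section{Auxiliary Results}

\subsection{Convex sets and Runge-type approximation}
Convexity is preserved by intersection with the sets $\{\re h\le0\}$, $h\in\cA$. A point outside a convex set $L$ is separated from it by a function $\lambda(p)h(x)\in\cA$. Hence $L$ has a basis of convex compact neighbourhoods.

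By \cite[Th.~1.7]{Br1} and \cite[Th.~6.3]{Br2}, a $V$-valued holomorphic function near a holomorphically convex set $K\subset X$ is a uniform limit on $K$ of elements of $\cO(X,V)$. Applying this to each slice and using a partition of unity on $P$, we get the following.

\begin{Lm}\label{runge}
A $V$-valued holomorphic function near a convex set $L$ is a uniform limit on $L$ of elements of $\cO(P\times X,V)$.
\end{Lm}

\begin{Lm}\label{caps}
Let $K\subset L$ be convex subsets of $P\times X$, $U$ an open set containing $K$, and $\mathfrak U$ an open cover of $L$. There are functions $u_j=\re h_j$, $h_j\in\cA$, $1\le j\le k$, all negative on $K$, such that the sets
\[
L_j:=L\cap\{u_i\le0\ \text{for all}\ i>j\}
\]
have these properties: $L_0\subset U$, and each cap $L_j\cap\{u_j\ge0\}$ lies in a member of $\mathfrak U$.
\end{Lm}

\begin{proof}
Taking high powers of separating functions, find $\Phi\in\cA^N$ with Euclidean norm $|\Phi|<1$ on $K$ and $|\Phi|>2$ on $L\setminus U$. Since $\cA$ separates points, we may append small multiples of further functions and find $\rho>0$ such that $L\cap\Phi^{-1}(S)$ lies in a member of $\mathfrak U$ whenever $\operatorname{diam}S<\rho$.

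Let $0<\tau\le1$ and $r_i=1+i\tau$, and let $n\ge1$ be least with $|\Phi|\le r_n$ on $L$. For each $0\le i<n$ choose finitely many unit vectors $e$ such that the half-spaces $\re\langle\zeta,e\rangle\le r_i$ intersect inside $\{|\zeta|\le r_{i+1}\}$. List the functions $\langle\Phi,e\rangle-r_i$ in order of increasing $i$ as $h_1,\dots,h_k$. Then $|\Phi|\le2$ on $L_0$. If $h_j$ has level $i$, then $|\Phi|\le r_{i+2}$ on $L_j$. So the image of the $j$th cap has diameter at most $2(r_{i+2}^2-r_i^2)^{1/2}$, which is less than $\rho$ for small $\tau$.
\end{proof}

A pair $(A,B)$ of compact sets is \emph{separated} if the closures of $A\setminus B$ and $B\setminus A$ are disjoint. With $K=U=\emptyset$, the lemma gives an \emph{induction over caps}. An object given near $L_{j-1}$ and an object given near the $j$th cap are, for small $\eta>0$, defined near
\[
A=L_j\cap\{u_j\le\eta\}\quad\text{and}\quad B=L_j\cap\{u_j\ge-\eta\},
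\]
respectively. This pair is separated, $A\cup B=L_j$, and $C=A\cap B$ is convex.

\subsection{Cousin-type lemma}
The next lemma is a variant of \cite[Th.~3.5]{Br1}. We use three known facts. Let $M_s\subset M(H^\infty)$ be the compact set of trivial Gleason parts and $M_a$ its complement.
\begin{itemize}
\item $M_s$ is totally disconnected \cite{S}.
\item Each $x\in M_a$ has a basis of neighbourhoods $\{|b|<\delta\}$, where $b$ is an interpolating Blaschke product with $b(x)=0$ \cite{H}.
\item For small $\delta$, the set $\{|b|<\delta\}\cap\Di$ is the disjoint union of the images of inverse branches $z_n(w)$, $|w|<\delta$, of $b$. There are holomorphic functions $\phi_n(z,w)$, $z\in\Di$, $|w|<\delta$, with $\phi_n(z_m(w),w)=\delta_{nm}$ and $\sup\sum_n|\phi_n|<\infty$ \cite[\S3.2]{Br1}.
\end{itemize}

\begin{Lm}\label{cousin}
Let $F_0,F_1\subset P\times X$ be disjoint closed sets and $Z'$ a hull with $P\times Z'\subset F_0$. There is a continuous $\chi:P\times X\to[0,1]$, smooth in $x\in\Di\setminus Z$, equal to $0$ near $F_0$ and to $1$ near $F_1$, with the following property. For each $V$ there is a linear operator $T$ on $C(P\times X,V)$, with norm bounded independently of $V$, such that
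\begin{enumerate}
\item[(a)] $\bar\partial(Tg)=g\,\bar\partial\chi$ as distributions on each $\{p\}\times(\Di\setminus Z)$;
\item[(b)] $Tg=0$ on $P\times Z'$;
\item[(c)] $(Tg)(p,\cdot)$ depends only on $g(p,\cdot)$.
\end{enumerate}
\end{Lm}

\begin{proof}
A function $\chi$ that serves one slice also serves the nearby slices. By a partition of unity on $P$, we may therefore assume that $P$ is a point.

The compact set $q(M_s\cup Z)$ is totally disconnected. Split it into two clopen parts, missing $F_1$ and $F_0$ respectively, and add them to $F_0$ and $F_1$. Now $X\setminus(F_0\cup F_1)\subset M_a\setminus Z$. Take a continuous $\chi_0:X\to[0,1]$ equal to $0$ near $F_0$ and to $1$ near $F_1$, and let $S$ be the closure of $\{0<\chi_0<1\}$.

Choose finitely many sets $\{|b_j|\le\delta_j\}\subset X\setminus(F_0\cup F_1)$ as above, and functions $\rho_j=\beta_j(b_j)$ with $\beta_j\in C_c^\infty(\{|w|<\delta_j\})$, $0\le\beta_j\le1$, such that the interiors of the sets $\{\rho_j=1\}$ cover $S$. We take these sets so small that some $e_j\in H^\infty$ vanishing on $Z\cup q^{-1}(Z')$ has no zeros on $\{|b_j|\le\delta_j\}$. Put $\chi=\chi_0\prod_j(1-\rho_j)$. It vanishes near $S$, and $\chi_0$ is locally constant off $S$. Hence
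\[
\bar\partial\chi=\sum_jk_j\,d\bar b_j,\qquad k_j:=-\chi_0\,\frac{\partial\beta_j}{\partial\bar w}(b_j)\prod_{i\ne j}(1-\rho_i).
\]

Fix $j$ and omit it from the notation. Put $\gamma=gk/e$, extended by zero, and
\[
G(z,w)=\sum_n\phi_n(z,w)\,\gamma(z_n(w)).
\]
The values of $G$ lie in a multiple of the closed absolutely convex hull of the range of $\gamma$, which is compact. So $G(\cdot,w)\in\cO(M(H^\infty),V)$ by \cite[Prop.~1.3]{Br1}. The map $w\mapsto G(\cdot,w)$ has compact support in $\{|w|<\delta\}$ and is norm continuous. Indeed, $(\phi_n)$ satisfies Cauchy estimates in $\ell^1$, and $\gamma$ is uniformly continuous in the pseudohyperbolic metric. Therefore
\[
T_jg(x):=\frac{e(x)}\pi\int_{|w|<\delta}\frac{G(x,w)}{b(x)-w}\,dA(w)
\]
is continuous on $M(H^\infty)$, is bounded by a constant times $\|g\|$, and vanishes on $Z\cup q^{-1}(Z')$. On $\Di$ we have $\bar\partial T_jg=e\,G(z,b(z))\,d\bar b=gk\,d\bar b$. The operator $T=\sum_jT_j$ descends to $X$ and is as required.
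\end{proof}

\subsection{Cartan-type lemma}
The following contraction argument is the usual way to glue sprays; compare \cite[Ch.~5]{F} and \cite[\S2]{A}.

\begin{Lm}\label{cartan}
Let $(A,B)$ be a separated pair in $P\times X$, $C=A\cap B$, and $Z'$ a hull with $P\times Z'$ disjoint from $B$. There is $\Lambda\ge1$ with the following property. Let $W$ be a Banach space and $\kappa$ a holomorphic map near $C$ with values in $H^\infty(W(\rho),W)$, where $\sup_C\|\kappa\|<\varepsilon\le\rho/(4\Lambda)$. Then there are continuous maps $a,b:P\times X\to W$ of norm at most $\Lambda\varepsilon$, holomorphic near $A$ and near $B$ respectively, such that
\[
a(\xi)=b(\xi)+\kappa(\xi,b(\xi))\quad\text{near }C,\qquad a=0\quad\text{on }P\times Z'.
\]
If $\kappa(\xi,0)=0$ over $P_0$, then $a=b=0$ over $P_0$.
\end{Lm}

\begin{proof}
Apply Lemma~\ref{cousin} to $F_0=\overline{A\setminus B}\cup(P\times Z')$ and $F_1=\overline{B\setminus A}$. Let $\Lambda$ be $1$ plus the bound for $\|T\|$. Choose an open $U\supset C$ such that $\kappa$ is holomorphic near $\bar U$ and $\|\kappa\|\le\varepsilon$ on $\bar U$. Choose a continuous $\theta:P\times X\to[0,1]$, supported in $U$ and equal to $1$ on an open set $U'\supset C$.

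For $c\in C(\bar U,W)$ holomorphic on $U'$, put
\[
R_Ac=\chi\theta c-T(\theta c),\qquad R_Bc=(\chi-1)\theta c-T(\theta c).
\]
The first is holomorphic on $U'\cup\operatorname{int}\{\chi=0\}\supset A$, and the second on $U'\cup\operatorname{int}\{\chi=1\}\supset B$. Their difference is $c$ on $U'$.

The map $c\mapsto\kappa(\cdot,R_Bc)$ preserves the closed $\varepsilon$-ball in this space of functions $c$. By the Cauchy estimates its Lipschitz constant there is at most $2\varepsilon\Lambda/\rho\le\frac12$. Let $c$ be the fixed point, and put $a=R_Ac$, $b=R_Bc$. The last assertion follows from Lemma~\ref{cousin}(c) by iterating from $c=0$.
\end{proof}

\subsection{Tubes around sections}

\begin{Lm}\label{compl}
Let $L$ be convex. Let $N(\xi)\subset V$, for $\xi$ near $L$, be subspaces that are locally the kernels of a holomorphic family of idempotents. Then they are the kernels of one holomorphic family of idempotents near $L$.
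\end{Lm}

\begin{proof}
We use induction over caps. Let $\Pi_A,\Pi_B$ be such families near $A$ and $B$. Let $\mathcal M(\xi)$ be the space of bounded operators on $V$ that vanish on $N(\xi)$ and have range in $N(\xi)$. Adding an element of $\mathcal M$ to an idempotent with kernel $N$ gives another one, and $c:=\Pi_B-\Pi_A\in\mathcal M$. The formula $\mathcal P_AS=(1-\Pi_A)S\Pi_A$ defines a holomorphic projection of the algebra of operators onto $\mathcal M$. Define $\mathcal P_B$ likewise.

By Lemma~\ref{runge}, there is a holomorphic $\mathcal Q$ on $P\times X$ so close to $\mathcal P_B$ on $C$ that
\[
\Delta:=\mathcal P_A(\mathcal Q-\mathcal P_B)=\mathcal P_A\mathcal Q-\mathcal P_B
\]
is as small as we wish there. Apply Lemma~\ref{cartan}, on a large ball, to $\kappa(\xi,b)=(1+\Delta)^{-1}(c-\Delta b)$. We obtain $a,b$ with $a-b=c-\Delta a\in\mathcal M$. Hence
\[
\mathcal P_A\mathcal Qa-\mathcal P_Bb=\Delta a+(a-b)=c.
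\]
Thus $\Pi_A+\mathcal P_A\mathcal Qa$ and $\Pi_B+\mathcal P_Bb$ agree near $C$.
\end{proof}

Let $s$ be a dominating spray along $f$ near a convex set $L$. In a chart, $D(\xi)=D_vs(\xi,0)$ has the local holomorphic right inverse $R(\xi)=R_0(D(\xi)R_0)^{-1}$, where $R_0$ is a right inverse at one point. The idempotent $RD$ has the same kernel as $D$. By the lemma there is a holomorphic idempotent $\Pi$ near $L$ with this kernel. Replace $s(\xi,v)$ by $s(\xi,\Pi(\xi)v)$ and call the result a \emph{tube} around $f$. It is entire if $s$ was.

By the inverse function theorem and compactness, for some $\rho>0$ a tube maps
\[
\{(\xi,v):\ \xi\text{ near }L,\ v=\Pi(\xi)v,\ \|v\|<\rho\}
\]
bijectively onto an open neighbourhood in $P\times E$ of the graph of $f|_L$. The $V$-component $r$ of the inverse is holomorphic. We call it the \emph{inverse} of the tube.

\begin{Prop}\label{tube}
For any holomorphic submersion $E$, there is a tube around every holomorphic section $f$ near a convex set $L$.
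\end{Prop}

\begin{proof}
We use induction over caps, chosen so that $f$ maps each cap into one chart. Let $\alpha$ be a tube near $A$, with space $V$, idempotent $\Pi$ and inverse $r$. Near $B$ we work in a chart with model space $V'$. In this chart let $D(\xi):V\to V'$ be the derivative of $\alpha$ at $0$, and $R(\xi)$ the derivative of $r$ at $f(\xi)$, so that $RD=\Pi$ near $C$.

Choose an operator function $G$, holomorphic on $P\times X$ and close to $D$ on $C$, and a small $t>0$. For $y=(v,v')\in V\oplus V'$ with $\|y\|<2$ and for small $\varepsilon>0$, put
\[
\alpha_\varepsilon(\xi,y)=\alpha(\xi,\varepsilon v),\qquad
\beta_\varepsilon(\xi,y)=f(\xi)+\varepsilon\bigl(G(\xi)v+tv'\bigr).
\]
These are dominating sprays near $A$ and $B$, respectively. Near $C$ we have $\beta_\varepsilon(\xi,y)=\alpha_\varepsilon(\xi,y+\kappa(\xi,y))$, where
\[
\kappa(\xi,y)=\bigl(\varepsilon^{-1}r(\beta_\varepsilon(\xi,y))-\Pi(\xi)v,\ 0\bigr).
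\]
As $\varepsilon\to0$, this tends uniformly on $C$ to $\bigl(R((G-D)v+tv'),0\bigr)$. So $\kappa$ can be made as small as we wish. Also $\kappa(\xi,0)=0$.

Let $W$ be the space of bounded holomorphic maps from the unit ball of $V\oplus V'$ to $V\oplus V'$ that vanish at $0$. Apply Lemma~\ref{cartan} to the map $w\mapsto\kappa(\xi,\cdot)\circ(\id+w)$ on $W(1)$. We obtain small $a,b$ with
\[
\alpha_\varepsilon\circ(\id+a)=\beta_\varepsilon\circ(\id+b)\quad\text{near }C.
\]
The maps $\id+a(\xi)$ and $\id+b(\xi)$ fix $0$ and have invertible derivatives there. The two sides therefore define a dominating spray along $f$ near $A\cup B$, and hence a tube.
\end{proof}

\section{Proof of Theorem \ref{main}}

For $u=(\re h_1,\dots,\re h_m)$ with $h_j\in\cA$, and for compact $L\subset P\times X$, let
\[
\Gamma_u=\{(u(\xi),\xi):\xi\in L\}\subset\RR^m\times P\times X.
\]
We regard $w\in\RR^m$, restricted to a large cube, as an additional parameter. If $L$ is convex, so is $\Gamma_u$. The \emph{trace} of a section $F(w,\xi)$ near $\Gamma_u$ is the section $F(u(\xi),\xi)$ on $L$.

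\subsection{Introducing real variables}

\begin{Lm}\label{formal}
Let $f$ be a continuous section near a compact set $L$, holomorphic over $P_0$. There are $u$ as above and a holomorphic section $F$ near $\Gamma_u$ such that $F(w,\xi)=f(\xi)$ over $P_0$. The trace of $F$ is joined to $f|_L$ by a homotopy stationary over $P_0$.
\end{Lm}

\begin{proof}
Cover $L$ by compact subsets $C_i\subset(\operatorname{int}P_i)\times O_i$ of $L$, $1\le i\le k$. Here $P_i\subset P$ is closed, $O_i\subset X$ is open, and $f$ is defined on $U_i=P_i\times\bar O_i$ and maps it into one chart.

We construct continuous sections $F_i$ near $\Gamma_u$, appending components to $u$ as needed. Each $F_i$ will equal $f$ over $P_0$ and be holomorphic near the part of $\Gamma_u$ above $C_1\cup\dots\cup C_i$. Its trace will be as close to $f$ as we wish and homotopic to $f$ relative to $P_0$. Start with $F_0(w,\xi)=f(\xi)$.

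At step $i$, work in the $i$th chart. The map $p\mapsto f(p,\cdot)$ sends $P_0\cap P_i$ continuously into the Banach space of continuous functions on $\bar O_i$ that are holomorphic on $O_i$. Extend it continuously to $P_i$, obtaining $e(p,x)$. By the Stone--Weierstrass theorem, $f-e$ is uniformly approximated on $U_i$ by functions $d(u(\xi),p)$ with $d$ continuous, once $u$ has enough components. Since $f-e$ vanishes over $P_0$, a cutoff in $p$ makes $d$ vanish there too. Thus
\[
G(w,p,x)=e(p,x)+d(w,p)
\]
is holomorphic, equals $f$ over $P_0$, and has trace close to $f$ on $U_i\cap L$.

Enlarge $u$ so that $\xi\mapsto(u(\xi),p)$ sends $C_i$ and $L\setminus((\operatorname{int}P_i)\times O_i)$ to disjoint sets. Take a continuous function $0\le\lambda(w,p)\le1$ equal to $1$ near the first image and to $0$ near the second. Put
\[
F_i=(1-\lambda)F_{i-1}+\lambda G
\]
in the chart, and $F_i=F_{i-1}$ off the support of $\lambda$. This is defined near $\Gamma_u$ if the trace of $F_{i-1}$ was chosen close enough to $f$. Since $\lambda$ does not depend on $x$, holomorphy is preserved wherever it already held, and is gained above $C_i$. The linear homotopy in the chart joins the two traces. Finally take $F=F_k$.
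\end{proof}

\subsection{Removing one real variable}

\begin{Prop}\label{elim}
Let $E$ be relatively elliptic over $O$. Let $L$ be convex and $u=\re h$, $h\in\cA$, with $L\cap\{u\ge0\}\subset P\times O$. Let $Z'$ be a hull with $u<0$ on $P\times Z'$. Let $f$ be a continuous section near $L$, and $F$ a holomorphic section near $\Gamma_u$, such that
\[
F(t,\xi)=f(\xi)\quad\text{whenever }t\le0\text{ or }p\in P_0.
\]
Then there is a holomorphic section $g$ near $L$, equal to $f$ over $P_0$, and a homotopy on $L$ from the trace of $F$ to $g$, stationary over $P_0$ and on $L\cap(P\times Z')$. On $L\cap\{u\le0\}$ this homotopy is the restriction of a homotopy of holomorphic sections, and it can be kept as close to $f$ as we wish.
\end{Prop}

\begin{proof}
\emph{Step 1: subdivision.} Choose $\delta>0$ such that $F$ is holomorphic near $\{(t,\xi):\xi\in L,\ |t-u(\xi)|\le\delta\}$ and $L\cap\{u\ge-\delta\}\subset P\times O$. Fix $t_*>0$ with $u<t_*$ on $L$. The set
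\[
S=\{(t,\xi)\in[0,t_*]\times L:\ |t-u(\xi)|\le\delta\}
\]
is convex and lies above $O$. So there is an entire tube $s$ around $F$ near $S$. Let $r$ be its inverse.

Let $\mu=t_*/n\le\delta$ and $t_i=i\mu$, and write $s_i,r_i$ for $s,r$ at $t=t_i$. By compactness we can fix $n$ so large that $F(t,\xi)$ is in the domain of $r_i$ whenever $\xi\in L$ and $t,u(\xi)\in[t_i,t_{i+1}]$. Put
\begin{align*}
A_0&=L\cap\{u\le\mu/3\},\qquad A_i=L\cap\{|u-t_i|\le\mu/3\}\quad(1\le i\le n),\\
B_i&=L\cap\{\mu/4\le u-t_i\le3\mu/4\}\quad(0\le i<n).
\end{align*}
The disjoint unions $A=\bigcup A_i$ and $B=\bigcup B_i$ form a separated pair with union $L$. Their intersection consists of the \emph{walls} $C_i^-=A_i\cap B_i$ and $C_i^+=A_{i+1}\cap B_i$.

The section $f^0:=f$ is holomorphic near $L\cap\{u\le\mu\}$. For $i\ge1$, the section $f^i:=F(t_i,\cdot)$ is holomorphic near $L\cap\{|u-t_i|\le\mu\}$. Proposition~\ref{tube} gives tubes $\alpha_i$ around $f^i$ near these sets, with inverses $\tilde r_i$ and idempotents $\Pi_i$. Passing to the direct sum, we may assume that they have a common parameter space $V$.

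\emph{Step 2: gluing.} For $\xi$ near $B_i$ and $\|v\|<\rho$, with $\rho$ small, define
\[
y_i^-(\xi,v)=r_i(\alpha_i(\xi,v)),\qquad y_i^+(\xi,v)=r_i(\alpha_{i+1}(\xi,v)).
\]
Near $C_i^-$ put $J(\xi,y)=\tilde r_i(s_i(\xi,y))$. By compactness, $J(\xi,\cdot)$ is defined, bounded and uniformly Lipschitz on a ball of fixed radius about $y_i^-(\xi,0)$. Fix $\rho$ so small that $y_i^-(\xi,v)$ stays in the ball of half that radius, and that $J(\xi,y_i^-(\xi,v))=\Pi_i(\xi)v$. Do the same near $C_i^+$, with $\tilde r_{i+1}$ and $y_i^+$.

All these choices are made before the next one. The sets $h(C_i^-)$ and $h(C_i^+)$ lie in disjoint closed rectangles in $\Co$. By Runge's theorem there is a polynomial $\psi_i$ as close as we wish to $1$ on the first and to $0$ on the second. Put
\[
m_i(\xi,v)=\psi_i(h(\xi))\,y_i^-(\xi,v)+\bigl(1-\psi_i(h(\xi))\bigr)\,y_i^+(\xi,v).
\]
Between the walls $m_i$ may be very large, but $s_i(\xi,m_i(\xi,v))$ is defined because $s$ is entire. On $C_i^\pm$ the map $m_i$ is uniformly close to $y_i^\pm$. Therefore
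\[
\kappa(\xi,v):=J(\xi,m_i(\xi,v))-J(\xi,y_i^\pm(\xi,v))
\]
is defined near $C_i^\pm$ and is as small as we wish. Near $C_i^-$ it satisfies
\[
\alpha_i(\xi,v+\kappa(\xi,v))=s_i(\xi,m_i(\xi,v)),
\]
and near $C_i^+$ the same holds with $\alpha_{i+1}$. Over $P_0$ we have $y_i^\pm(\xi,0)=0$, so $\kappa(\xi,0)=0$ there.

Lemma~\ref{cartan} now gives arbitrarily small $a,b$ for which the formulas
\[
g=\alpha_i(\xi,a(\xi))\ \text{ near }A_i,\qquad g=s_i\bigl(\xi,m_i(\xi,b(\xi))\bigr)\ \text{ near }B_i
\]
define a holomorphic section near $L$. It equals $f$ over $P_0$.

\emph{Step 3: the homotopy.} Let $\vartheta$ be the continuous function that equals $t$ for $t\le0$, equals $t_i$ for $t\ge0$ with $|t-t_i|\le\mu/3$, and is affine on the remaining intervals. First deform the trace of $F$ to $g_0=F(\vartheta(u),\cdot)$ through $F((1-\lambda)u+\lambda\vartheta(u),\cdot)$. This changes nothing over $P_0$ or where $u\le0$. We have $g_0=f^i$ on $A_i$.

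On $B_i$ put $n_0=r_i(g_0)$ and $n_1=m_i(\cdot,b)$. Take a continuous function $\varphi$ on $B_i$ equal to $0$ on $C_i^-$ and to $1$ on $C_i^+$, and let
\[
\ell_\lambda=(1-\varphi)\,y_i^-(\cdot,\lambda a)+\varphi\,y_i^+(\cdot,\lambda a),\qquad0\le\lambda\le1.
\]
On the walls $n_0=\ell_0$. There $n_1$ lies in the range of the idempotent of $s_i$ and in the ball on which $s_i$ is injective, so also $n_1=r_i(g)=\ell_1$. Consequently the formulas
\[
g_\lambda=\alpha_i(\cdot,\lambda a)\ \text{ on }A_i,\qquad
g_\lambda=s_i\bigl(\cdot,\ \ell_\lambda+(1-\lambda)(n_0-\ell_0)+\lambda(n_1-\ell_1)\bigr)\ \text{ on }B_i
\]
agree on the walls and join $g_0$ to $g$. Over $P_0$ all the arguments vanish. On $A_0$ the homotopy is $\alpha_0(\cdot,\lambda a)$, where $a$ is holomorphic, small, and zero on $P\times Z'$. This gives the remaining assertions.
\end{proof}

\begin{Cor}\label{local}
Let $E$ be relatively elliptic over $O$ and let $L\subset P\times O$ be convex. Let $f$ be a continuous section near $L$, holomorphic over $P_0$. Then there is a holomorphic section $g$ near $L$, equal to $f$ over $P_0$, and a homotopy on $L$ from $f$ to $g$ stationary over $P_0$.
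\end{Cor}

\begin{proof}
Take $u=(u_1,\dots,u_m)$ and $F$ from Lemma~\ref{formal}. Adding constants, we may assume that all $u_j$ are positive on $L$ and that $F$ is defined only where all $w_j>0$. Treat $w_1,\dots,w_{m-1}$ as parameters, and apply Proposition~\ref{elim} to the function $u_m$ on the convex set $\Gamma_{(u_1,\dots,u_{m-1})}$, with $Z'=\emptyset$. This gives a holomorphic section near that set, equal to $f$ over $P_0$, whose trace is homotopic to that of $F$ relative to $P_0$. After $m$ such steps we have $g$.
\end{proof}

\subsection{End of the proof}
The set $K\cup Z'$ is holomorphically convex. Indeed, given a point outside it, multiply a high power of a function separating that point from $K$ by a function that vanishes on $Z'$ and equals $1$ at the point.

Apply Lemma~\ref{caps} to $P\times(K\cup Z')\subset P\times X$. Take for $U$ a neighbourhood on which $f$ is holomorphic, and for $\mathfrak U$ the sets $P\times O$ with $E$ relatively elliptic over $O$. Then $f$ is holomorphic near $L_0$, and $L_k=P\times X$. It suffices to show that a section $f$ holomorphic over $P_0$ and near $L_{j-1}$ can be deformed, respecting (2)--(4), to one holomorphic near $L_j$.

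Put $u=u_j$, and let $N$ be an open neighbourhood of $L_{j-1}$ on which $f$ is holomorphic. Choose a convex compact neighbourhood $L$ of $L_j$ so small that
\[
L\cap\{u\le0\}\subset N\quad\text{and}\quad L\cap\{u\ge0\}\subset P\times O
\]
for one of the sets $O$. Let $J_*$ be a compact interval containing $u(L)\cup\{0\}$ in its interior. Consider the parameter pair
\[
P'=J_*\times P,\qquad P_0'=\{(t,p)\in P':\ t\le0\ \text{or}\ p\in P_0\}.
\]
On the open set $\{t>0\}\cup\{\xi\in N\}$, the section $(t,\xi)\mapsto f(\xi)$ is holomorphic over $P_0'$. Apply Corollary~\ref{local} to it on the convex set $\Gamma_u\cap\{t\ge0\}$, and extend the result by $f$ to $\{t<0,\ \xi\in N\}$. We obtain a holomorphic section $F$ near $\Gamma_u$, equal to $f$ over $P_0'$. Its trace is joined to $f|_L$ by a homotopy stationary over $P_0$ and on $L\cap\{u\le0\}$.

Follow this homotopy by the one from Proposition~\ref{elim}. The result is a homotopy $g_t$ on $L$ from $f$ to a section holomorphic near $L$. It has properties (2)--(4), because $P\times(K\cup Z')$ lies in the interior of $L\cap\{u<0\}$. Choose a continuous $\lambda:P\times X\to[0,1]$ equal to $1$ near $L_j$ and supported in the interior of $L$. Then $f_t(\xi)=g_{t\lambda(\xi)}(\xi)$, extended by $f$ outside $L$, is the required deformation. \qed

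\section{Proof of Theorem \ref{crit}}

\subsection{Stein neighbourhoods}

\begin{Prop}\label{stein}
Let $Y$ be a complex manifold of dimension $n$ and $f$ a holomorphic map into $Y$ defined near a convex set $L\subset P\times X$. There are $\Psi\in\cA^N$ and a Stein open set $S\subset\Co^N\times Y$ containing $(\Psi,f)(L)$.
\end{Prop}

\begin{proof}
Fix a Riemannian distance $d$ on $Y$. As in Lemma~\ref{caps}, choose $\Phi\in\cA^k$ and finitely many open balls $B_i$ covering $\Phi(L)$ such that $f$ maps each convex set $L_i=L\cap\Phi^{-1}(2\bar B_i)$ into the domain of a chart $\varphi_i$. Here $2B_i$ is the concentric ball of twice the radius. Fix $\delta>0$ such that the closed $2\delta$-neighbourhood of $f(L_i)$ is compact in that domain. The constants $C,C_1,\lambda,c$ below do not depend on the small number $0<\varepsilon<\delta/4$.

By Lemma~\ref{runge} there are $\psi_i\in\cA^n$ with $d(\varphi_i^{-1}(\psi_i),f)<\varepsilon/2$ on $L_i$. The map $\Psi_0=(\Phi,\psi_1,\psi_2,\dots)$ sends $L$ into the open set $\Omega$ of points $(\zeta,w_1,w_2,\dots)$ with these properties:
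\begin{itemize}
\item $\zeta\in\bigcup B_i$;
\item if $\zeta\in2\bar B_i$, then $y_i:=\varphi_i^{-1}(w_i)$ is defined and $d(y_i,f(L_i))<\delta$;
\item if $\zeta\in2\bar B_i\cap2\bar B_j$, then $d(y_i,y_j)<\varepsilon$.
\end{itemize}

We can append functions from $\cA$ to $\Psi_0$ so that the polynomial hull of the image of $L$ under the resulting map $\Psi$ projects into $\Omega$. This is the Arens--Calder\'on argument. If it were impossible, Tychonoff's theorem would give a character of $\cA$, bounded by the supremum norm on $L$, that sends $\Psi_0$ outside $\Omega$. But the maximal ideal space of $\cA=C(P,\cO(X))$ is $P\times X$ and $L$ is convex, so every such character is evaluation at a point of $L$. Let $\Sigma\subset\Co^N$ be a Stein neighbourhood of this hull that still projects into $\Omega$.

Let $W$ be the open set of $(z,y)\in\Sigma\times Y$ such that $d(y,y_i)<\delta$ whenever $\zeta\in2\bar B_i$. For such $i$ put
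\[
\rho_i(z,y)=\log\bigl(|\varphi_i(y)-w_i|^2+\varepsilon^2\bigr).
\]
The charts are bi-Lipschitz on the compact sets involved, so
\[
\bigl|\rho_i-\log(d(y,y_i)^2+\varepsilon^2)\bigr|\le C.
\]
Hence $|\rho_i-\rho_j|\le C_1:=2C+\log3$ where both are defined. Choose smooth functions $\theta_i(\zeta)\le0$ equal to $0$ on $B_i$ and to $-C_1-1$ outside $\frac32B_i$. Choose $\lambda>0$ such that all $\theta_i+\lambda|\zeta|^2$ are plurisubharmonic, and put
\[
v=\lambda|\zeta|^2+\max\{\rho_i+\theta_i:\ \zeta\in2B_i\}.
\]
Near $\partial(2B_i)$ the $i$th term does not attain the maximum. Thus $v$ is continuous and plurisubharmonic on $W$. Moreover $v+|z|^2$ is strictly plurisubharmonic, since each $\rho_i+|z|^2$ is.

Let $c=\log(\delta^2/4)-C$ and $S=\{v<c\}$. On $S$ we have $d(y,y_j)<\delta/2$ whenever $\zeta\in B_j$. So the part of $S$ above a compact subset of $\Sigma$ is relatively compact in $W$. Adding a plurisubharmonic exhaustion of $\Sigma$ to $|z|^2+v+1/(c-v)$ gives a continuous strictly plurisubharmonic exhaustion of $S$. Hence $S$ is Stein \cite{N}. Finally, on $(\Psi,f)(L)\subset W$ we have $v\le\lambda\max_L|\Phi|^2+\log(2\varepsilon^2)+C$, which is less than $c$ for small $\varepsilon$.
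\end{proof}

\subsection{Construction of sprays}
Let $f$ be a holomorphic section near a convex set $L\subset P\times O$.

(a) The total space $W$ of the spray bundle is itself a holomorphic submersion over $X$. By Proposition~\ref{tube} there is a tube around its section $0_{f(\xi)}$, with parameter space $V$, say. Along the zero section, the vertical tangent space of $W$ splits canonically as the sum of the vertical tangent space of $E$ and the fibre of $W$. Project the derivative of the tube to the second summand. This gives a holomorphic family of right invertible operators $D(\xi):V\to W_{f(\xi)}$, and $s(\xi,v)=\sigma(D(\xi)v)$ is an entire dominating spray along $f$.

(b) Let $\varpi:Y\to B$ be the Oka map, and regard $f$ as a map into $Y$. We use the following known fact (\cite[Cor.~8.8.7]{F}; see also \cite{K2}). For every holomorphic map $G$ from a Stein manifold $S$ to $Y$ there is a holomorphic map $\sigma:S\times\Co^m\to Y$ with $\sigma(\cdot,0)=G$ and $\varpi\sigma(\cdot,v)=\varpi G$, such that $D_v\sigma(\cdot,0)$ is everywhere onto $\ker d\varpi$. Apply it to the projection $S\to Y$, with $S$ from Proposition~\ref{stein}. Then $s(\xi,v)=\sigma((\Psi,f)(\xi),v)$ is an entire dominating spray along $f$.

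A fibre bundle is locally a product. So the last assertion follows from (a), or from (b) with $B$ a point. \qed

\section{Proofs of Corollaries \ref{weak}, \ref{retract} and Theorem \ref{stab}}

\begin{proof}[Proof of Corollary~\ref{weak}]
For (a), apply Theorem~\ref{main} with $K=Z'=\emptyset$ and with $(P,P_0)$ a closed ball and its boundary, in every dimension.

For (b), let $f'$ be the continuous extension. Take a tube $s$ around $f$ near $K\cup Z'$, with inverse $r$. Let $\lambda$ be a cutoff function equal to $1$ near $K\cup Z'$ and supported where $r(f')$ is defined. The section $s(\cdot,(1-\lambda)r(f'))$, extended by $f'$, is continuous on $X$ and equals $f$ near $K\cup Z'$. Apply Theorem~\ref{main} to it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{retract}]
We argue as L\'arusson \cite{L} does for Stein sources. A metrizable Banach manifold is an absolute neighbourhood retract (ANR) \cite{P}. So $Y$ is an ANR, and hence so is $C(X,Y)$. A tube around $f\in\cO(X,Y)$ identifies a neighbourhood of $f$ with a ball in the Banach space $\{v\in\cO(X,V):\Pi v=v\}$. Thus the closed subset $\cO(X,Y)$ of $C(X,Y)$ is also an ANR. The inclusion is a weak homotopy equivalence by Theorem~\ref{crit} and Corollary~\ref{weak}, hence a homotopy equivalence \cite{P}. An inclusion of a closed ANR in an ANR is a cofibration, and the assertion follows.
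\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
First let $U$ be a pointwise unimodular holomorphic column near a convex set $L$. The operators $D(\xi):R\mapsto RU(\xi)$ from rows to $\fA$ are right invertible. By Lemma~\ref{compl} there is a holomorphic idempotent $\Pi$ with the same kernel. Composing any local holomorphic right inverse of $D$ with $\Pi$ gives one and the same right inverse, which is thus defined near $L$. Its value at $1$ is a holomorphic row $R$ with $RU=1$. For $L=X$ this shows that pointwise unimodularity is the same as unimodularity over $\cO(X,\fA)$, as in \cite[Th.~4.8]{Br2}.

Now consider the open set
\[
E=\{(x,T)\in X\times\fA^n:\ F(x)+TG(x)\text{ is unimodular}\}.
\]
Let $T$ be a holomorphic section of $E$ near a convex set. Put $U=F+TG$ and take $R$ as above. For a column $v\in\fA^n$, the product $vGR$ is an $n\times n$ matrix over $\fA$. Let $\varphi(z)=(e^z-1)/z$ and
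\[
s(\xi,v)=T+\varphi(vGR)\,v.
\]
Since $vG=(vGR)U$, we have
\[
F+s(\xi,v)G=U+\varphi(vGR)(vGR)U=\exp(vGR)\,U,
\]
which is unimodular. So $s$ is an entire spray along $T$ with values in $E$, and $D_vs(\xi,0)$ is the identity. Hence $E$ is relatively elliptic over $X$, and Corollary~\ref{weak}(a) gives the weak homotopy equivalence. A column unimodular over $\cO(X,\fA)$ is unimodular over $C(X,\fA)$, so the inequality for stable ranks follows.
\end{proof}

\end{document}
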